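\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\PP{\mathbf{P}}
\def\bA{\mathbf{A}}
\def\CC{\mathbb{C}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\OO{\mathcal{O}}
\def\B{\mathcal{B}}
\def\E{\mathcal{E}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\I{\mathcal{I}}
\def\X{\mathcal{X}}
\def\cC{\mathcal{C}}
\def\fS{\mathfrak{S}}
\def\fX{\mathfrak{X}}

\begin{document}
\title[The universal $K3$ surface of genus 14]{The universal $K3$ surface of genus 14 via a normal form for septic scrolls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Farkas and Verra that the universal $K3$ surface of genus $14$ is rational. It rests on a normal form for $3$-nodal septic scrolls in $\PP^5$, unique up to a permutation of the nodes, and uses no computer calculation.
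\end{abstract}

\maketitle

\section{Introduction}

A smooth complex cubic fourfold $X\subseteq\PP^5$, with hyperplane class $h$, is \emph{special of discriminant $d$} if $h^2$ belongs to a saturated rank $2$ sublattice of $H^{2,2}(X)\cap H^4(X,\ZZ)$ of discriminant $d$. Let $\cC_d$ be the locus of such fourfolds in moduli. Hassett \cite{H} proved that $\cC_{26}$ is birational to the moduli space $\F_{14}$ of polarized $K3$ surfaces of genus $14$. Under this correspondence, the variety of lines $F(X)$ is the Hilbert square of the $K3$ surface. Starting from this fact, Farkas and Verra \cite{FV1} obtained the following result on the universal family $\F_{14,1}\to\F_{14}$, of which we give a simpler proof.

\begin{theorem}\label{main}
The variety $\F_{14,1}$ is rational.
\end{theorem}

The unirationality of $\F_{14}$ is due to Nuer \cite{Nu}. Scrolls in cubic fourfolds have also been used to prove that $\cC_{42}$ is uniruled \cite{L}, that $\F_{22,1}$ is unirational \cite{FV2}, and that $\F_{8,1}$ is rational \cite{DT}.

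The argument of \cite{FV1}, which is the only earlier proof of Theorem \ref{main} known to us, has two parts. The first identifies $\F_{14,1}$ birationally with the space of pairs $(X,R)$, where $R\subseteq X$ is a rational scroll of degree $7$ with three non-normal nodes. It uses the secant variety of the smooth septic scroll, two \emph{Macaulay} calculations and a bound of Bayer and Macr\`i for curve classes. The second part shows that the moduli space of these scrolls is rational. There the curve of rulings of $R$ is linked to a quartic curve inside a reducible canonical curve of genus $8$. Justifying this linkage takes an auxiliary $K3$ surface of Picard rank $5$, the surjectivity of the period map, Reider's theorem, Mukai's theory in genus $8$ and Kleiman transversality.

We keep from \cite{FV1} the idea of parametrizing the pairs $(X,R)$, but we write the scrolls down. Projection from the plane of the three nodes has degree $7-2\cdot 3=1$ on $R$, which suggests presenting $R$ as a graph over $\PP^2$. Identify $\PP^1$ with the line $t_1+t_2+t_3=0$, so that $t_1^2,t_2^2,t_3^2$ is a basis of the binary quadratic forms. Throughout, $\{i,j,k\}=\{1,2,3\}$. Consider three rational functions on $\PP^1$ of the form
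\begin{equation}\label{functions}
f_i=\frac{r_i}{q_i},\qquad q_i=t_i^2+a_{ij}t_j^2+a_{ik}t_k^2,\qquad r_i=b_{ij}t_j^2+b_{ik}t_k^2,\qquad b_{ij}+b_{ik}=1.
\end{equation}
The triples $f=(f_1,f_2,f_3)$ are parametrized by an affine space $\bA$ of dimension $9$. In $\PP^5$, with coordinates $u_1,u_2,u_3,v_1,v_2,v_3$, let $R_f$ be the closure of the union of the lines
\begin{equation}\label{rulings}
\ell_t:\qquad t_1u_1+t_2u_2+t_3u_3=0,\qquad v_i=f_i(t)\,u_i\quad (i=1,2,3).
\end{equation}
The group $\fS_3$ acts on $\PP^1$, $\bA$ and $\PP^5$ by permuting all indices, and $\sigma(R_f)=R_{\sigma f}$ for $\sigma\in\fS_3$. For $f$ in an explicit dense open set $U\subseteq\bA$, we show that $R_f$ is a $3$-nodal septic scroll, and we put
$$\X:=\bigl\{(f,X): f\in U,\ X\supseteq R_f \text{ a smooth cubic fourfold}\bigr\},\qquad \fX:=\X/\fS_3.$$
Theorem \ref{main} is the combination of the next two statements.

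\begin{theorem}\label{birational}
The variety $\fX$ is birational to $\F_{14,1}$.
\end{theorem}

\begin{theorem}\label{rational}
The variety $\fX$ is birational to $(\CC^3/\fS_3)\times\CC^6\times\PP^{12}$, hence it is rational.
\end{theorem}

The proofs come down to inspecting the poles of the functions $f_i$ twice. The first inspection shows that $R_f$ lies on no quadric. By Castelnuovo--Mumford regularity, this one fact yields the singularities of $R_f$, the number of cubics containing it and the smoothness of the general such cubic. The second shows that $R_f$ moves in at most two dimensions inside any smooth cubic, so that $\fX$ dominates $\cC_{26}$. Since the only group left to divide by is $\fS_3$, rationality follows in a few lines from Galois descent, and this replaces the whole genus $8$ construction. Beyond textbook material, we use only the theorems of Beauville--Donagi and Hassett recalled in Section \ref{sec:k3}, on which \cite{FV1} also relies.

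\section{Cubic fourfolds and Hilbert squares}\label{sec:k3}

Let $X$ be a smooth cubic fourfold. We write $\gamma$ for the Pl\"ucker class of the hyperk\"ahler fourfold $F(X)$ and $(\ ,\ )$ for its Beauville--Bogomolov form. By \cite{BD}, we have $(\gamma,\gamma)=6$, and the universal line induces an isomorphism $\alpha:H^4(X,\ZZ)\to H^2(F(X),\ZZ)$ which takes $h^2$ to $\gamma$, takes $(h^2)^{\perp}$ onto $\gamma^{\perp}$, and satisfies
\begin{equation}\label{bd}
(\alpha(x),\alpha(y))=-x\cdot y\qquad\text{for } x,y\in (h^2)^{\perp}.
\end{equation}
We use the form to regard the class of a curve $\Gamma$ as an element $[\Gamma]$ of rational second cohomology, so that $([\Gamma],D)=\Gamma\cdot D$.

For $[S,H]\in\F_{14}$, there is an orthogonal decomposition $H^2(S^{[2]},\ZZ)=H^2(S,\ZZ)\oplus\ZZ\delta$, where $(\delta,\delta)=-2$ and $2\delta$ is the class of the divisor $\Delta$ of non-reduced subschemes. Let $\eta$ be the class corresponding to $H$. It is the pull-back of an ample class on $\mathrm{Sym}^2S$, so the integral curves of $\eta$-degree zero are exactly the fibres $\Delta_p$, $p\in S$, of the $\PP^1$-bundle $\Delta\to S$. Their class is $[\Delta_p]=\delta/2$. We need the following case of Hassett's results; see \cite[Theorem 1.0.1, \S 5 and Theorem 6.1.4]{H}, and \cite[\S2]{FV1} for this formulation.

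\begin{theorem}[Hassett]\label{hassett}
The locus $\cC_{26}$ is irreducible of dimension $19$. There is a birational map $\varphi:\F_{14}\dashrightarrow\cC_{26}$ such that, for general $[S,H]$ and $[X]=\varphi([S,H])$, there exists an isomorphism $\psi:S^{[2]}\to F(X)$ with $\psi^*\gamma=2\eta-7\delta$.
\end{theorem}

The next proposition takes the place of \cite[Proposition 2.1]{FV1}. The passage from the self-intersection of a scroll to the square of its curve of rulings follows Hassett and Tschinkel \cite{HT}.

\begin{proposition}\label{point}
In the setting of Theorem \ref{hassett}, assume that $\mathrm{Pic}(S)=\ZZ H$.
\begin{enumerate}
\item[(i)] Let $\Gamma\subseteq F(X)$ be an integral curve whose family of lines maps birationally onto a surface $R\subseteq X$ with $[R]\cdot h^2=7$ and $[R]^2=25$. Then $\Gamma=\psi(\Delta_p)$ for a unique $p\in S$.
\item[(ii)] For each $p\in S$, the curve $\psi(\Delta_p)$ does not depend on the choice of $\psi$.
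\end{enumerate}
\end{proposition}

\begin{proof}
Identify $F(X)$ with $S^{[2]}$ by $\psi$. In the plane $\QQ\eta\oplus\QQ\delta$, which contains all curve classes, the equations
\begin{equation}\label{class}
(w,\gamma)=7,\qquad (w,w)=-\tfrac12
\end{equation}
have the two solutions $\frac12\delta$ and $\frac73\gamma-\frac12\delta=\frac{14}{3}\eta-\frac{101}{6}\delta$. The second is not the class of a curve, because $H$ has intersection number $1$ with some element of the unimodular lattice $H^2(S,\ZZ)$. So an integral curve whose class satisfies (\ref{class}) has $\eta$-degree zero, and is one of the $\Delta_p$.

(i) Write $[R]=\frac73h^2+\rho$, with $\rho\cdot h^2=0$ and $\rho^2=25-\frac{49}{3}=\frac{26}{3}$. The projection formula gives $\Gamma\cdot\alpha(x)=[R]\cdot x$ for all $x$, hence $[\Gamma]=\frac76\gamma-\alpha(\rho)$ by (\ref{bd}). This class has degree $7$ and square $\frac{49}{6}-\frac{26}{3}=-\frac12$, as required.

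(ii) Two choices of $\psi$ differ by an automorphism of $S^{[2]}$ fixing $\gamma$. It preserves (\ref{class}), so it permutes the curves $\Delta_p$ and induces an automorphism of $S$. But a $K3$ surface with $\mathrm{Pic}(S)=\ZZ H$ and $H^2>2$ has no non-trivial automorphism \cite[Corollary 15.2.12]{Hu}.
\end{proof}

\section{Septic scrolls in normal form}\label{sec:scrolls}

Let $x_i,y_i\in\PP^1$ be the zeros of $q_i$. We define $U\subseteq\bA$ by the following open and $\fS_3$-invariant conditions:
\begin{enumerate}
\item[(a)] the form $t_1t_2t_3\,q_1q_2q_3$ has nine distinct zeros, and $r_i$ is coprime to $q_i$;
\item[(b)] no two of the double covers $f_i:\PP^1\to\PP^1$ share a ramification point;
\item[(c)] $d_{12}d_{23}d_{31}+d_{13}d_{21}d_{32}\neq 0$, where $d_{ij}:=f_j(x_i)-f_j(y_i)$.
\end{enumerate}
By (a), the function $f_i$ has simple poles at $x_i$ and $y_i$, where $f_j$ and $f_k$ are regular.

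The set $U$ is not empty. Indeed, the conditions make sense for all triples of rational functions of degree $2$. They are unaffected by the substitutions $f_i\mapsto\lambda_if_i+\mu_i$ with $\lambda_i\neq0$, which bring a general triple to the form (\ref{functions}). A general triple clearly satisfies (a) and (b). For (c), take general quadratic forms $q_i$ and the triple $(q_2/q_1,\,q_3/q_2,\,q_1/q_3)$. Then $d_{21}=0$. On the other hand $d_{12}\neq 0$, since otherwise some $q_3-\lambda q_2$ would be a multiple of $q_1$. In the same way $d_{23}$ and $d_{31}$ are non-zero.

We now fix $f\in U$ and set $R:=R_f$. The cubic forms $t_iq_i$ have no common zero, so the divisor of bidegree $(3,1)$
$$R':=\Bigl\{(t,c)\in\PP^1\times\PP^2:\ \sum_i t_iq_i(t)\,c_i=0\Bigr\}$$
is a $\PP^1$-bundle over $\PP^1$. The formulas
$$u_i=q_i(t)\,c_i,\qquad v_i=r_i(t)\,c_i$$
define a morphism $\nu:R'\to\PP^5$ with image $R$. It is finite, since $\nu^*\OO(1)=\OO_{R'}(2,1)$ is ample. It maps the fibre over $t$ onto a line $\ell_t$, which is given by (\ref{rulings}) unless $t$ is one of the six poles. Writing $h$ and $\ell$ for the hyperplane class and the fibre class on $R'$, we have
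$$h^2=7,\qquad h\cdot\ell=1,\qquad K_{R'}=-2h+5\ell.$$
The direct image of $\OO_{R'}(h)$ on $\PP^1$ is a quotient $\G$ of $\OO_{\PP^1}(2)^{\oplus 3}$ of rank $2$ and degree $7$. Hence for $n\geq0$ the sheaf $\OO_{R'}(nh)$ has no higher cohomology, and
\begin{equation}\label{sections}
h^0(\OO_{R'}(nh))=h^0(\mathrm{Sym}^n\G)=n+1+7\tbinom{n+1}{2}.
\end{equation}
Finally, let $e_1,e_2,e_3$ be the coordinate vectors of $\CC^3$. The points $x_i':=(x_i,e_i)$ and $y_i':=(y_i,e_i)$ of $R'$ have the same image $p_i\in\PP^5$, namely $(u,v)=(0,e_i)$. The projection $(u,v)\mapsto u$ from the plane $\langle p_1,p_2,p_3\rangle$ sends the lines (\ref{rulings}) to lines through the point $o:=(1,1,1)$.

\begin{lemma}\label{noquadric}
No quadric contains $R$.
\end{lemma}

\begin{proof}
Suppose that $Q=Q_0(u)+\sum_iL_i(u)v_i+\sum_{m\leq n}\beta_{mn}v_mv_n$ vanishes on $R$, and put $\beta_{nm}:=\beta_{mn}$. Substituting $v_i=f_i(t)u_i$, we get an identity on the surface $\{\sum t_iu_i=0\}\subseteq\PP^1\times\PP^2$. Along its fibres $t=x_i$ and $t=y_i$, both of which contain $u=o$, the expression $v_i$ has a simple pole, while $v_j$ and $v_k$ are regular. Therefore $\beta_{ii}=0$, and the coefficient of $v_i$,
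$$L_i(u)+\beta_{ij}f_j(t)u_j+\beta_{ik}f_k(t)u_k,$$
vanishes on both fibres. Evaluating at $(x_i,o)$ and $(y_i,o)$ and subtracting, we find
$$\beta_{ij}d_{ij}+\beta_{ik}d_{ik}=0\qquad (i=1,2,3).$$
The determinant of this system in $\beta_{12},\beta_{23},\beta_{13}$ is the number in (c), so all $\beta_{mn}$ vanish. Now $L_i$ vanishes on two distinct lines of $\PP^2$, hence $L_i=0$. Then $Q_0$ vanishes on all of $\PP^2$, and $Q=0$.
\end{proof}

Recall that a coherent sheaf $\mathcal S$ on projective space is \emph{$m$-regular} if $H^n(\mathcal S(m-n))=0$ for all $n>0$. In that case $\mathcal S(m)$ is globally generated and has no higher cohomology \cite[Lecture 14]{Mu}. Parts (ii) and (iii) below are known for a general $3$-nodal septic scroll: the number of cubics and the smoothness are checked by computer in \cite[\S3]{FV1}, and generation by cubics appears in \cite[\S6]{FL}.

\begin{proposition}\label{cubics}
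\begin{enumerate}
\item[(i)] The map $\nu$ is an immersion, and an isomorphism over $R\setminus\{p_1,p_2,p_3\}$. At $p_i$ the surface $R$ consists of two smooth branches, coming from $x_i'$ and $y_i'$, and $\dim T_{p_i}R=4$.
\item[(ii)] The sheaf $\I_{R/\PP^5}(3)$ is globally generated and $h^0(\I_{R/\PP^5}(3))=13$.
\item[(iii)] A general cubic containing $R$ is smooth.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\B\subseteq\nu_*\OO_{R'}$ be the subsheaf of functions taking equal values at $x_i'$ and $y_i'$ for each $i$, so that
$$0\longrightarrow\B\longrightarrow\nu_*\OO_{R'}\longrightarrow\CC_{p_1}\oplus\CC_{p_2}\oplus\CC_{p_3}\longrightarrow0$$
is exact. For $n\geq1$, choose a binary form $g$ of degree $2n$ with $g(x_i)=0\neq g(y_i)$. The section $g(t)c_i^n$ of $\OO_{R'}(nh)$ is non-zero at $y_i'$ and vanishes at the other five marked points. Thus the sequence twisted by $\OO(n)$ is exact on global sections. It follows that $H^1(\B(1))=0$ and, by (\ref{sections}), that
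$$h^0(\B(2))=24-3=21,\qquad h^0(\B(3))=46-3=43.$$
Also $H^2(\B)=H^2(\OO_{R'})=0$. So $\B$ is $2$-regular, and $\B(2)$ is globally generated.

By Lemma \ref{noquadric}, the map $H^0(\OO_{\PP^5}(2))\to H^0(\B(2))$ is injective. Both spaces have dimension $21$, so it is bijective. Consequently $\OO_{\PP^5}\to\B$ is surjective, that is, $\OO_R=\B$. In other words, $R$ is obtained from $R'$ by gluing $x_i'$ to $y_i'$ transversally, which is (i).

Writing $\I:=\I_{R/\PP^5}$, we have shown that $H^1(\I(2))=0$, that $H^2(\I(1))=H^1(\B(1))=0$ and that $H^3(\I)=H^2(\B)=0$. The groups $H^4(\I(-1))$ and $H^5(\I(-2))$ vanish because $R$ is a surface. So $\I$ is $3$-regular and $h^0(\I(3))=56-43=13$, which proves (ii).

By (ii) and Bertini's theorem, a general cubic through $R$ is smooth outside $R$. Again by (ii), being singular at a point $x\in R$ imposes $5-\dim T_xR$ conditions on these cubics. This number is $3>\dim R$ at the smooth points and $1$ at each of the three nodes. Hence (iii) holds.
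\end{proof}

Next we show that the normal form is unique.

\begin{proposition}\label{unique}
If $f,\tilde f\in U$ and $g\in PGL(6)$ satisfy $g(R_f)=R_{\tilde f}$, then $g\in\fS_3$ and $\tilde f=gf$.
\end{proposition}

\begin{proof}
The map $g$ permutes the singular points $p_i$. After composing with an element of $\fS_3$, we may assume that it fixes each of them. Then
$$g(u,v)=\bigl(\bar g(u),\ (\lambda_iv_i+L_i(u))_i\bigr),$$
with $\bar g\in GL(3)$, $\lambda_i\in\CC^*$ and $L_i$ linear. The induced isomorphism of normalizations respects $h$ and the canonical class, hence also $\ell$, so $g$ takes rulings to rulings. Therefore $\bar g$ fixes the point $o\in\PP^2$. The two rulings through $p_i$ are the $\ell_t$ with $t\in\{x_i,y_i\}$. They project to the two distinct points $u_i=t_ju_j+t_ku_k=0$, which span the line $u_i=0$. The same holds for $\tilde f$, so $\bar g$ preserves each coordinate line. As it also fixes $o$, it is a scalar, and we may take $\bar g=\mathrm{id}$.

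Now (\ref{rulings}) gives $\tilde f_i(t)=\lambda_if_i(t)+L_i(u)/u_i$. The function $L_i/u_i$ is thus constant on a general line through $o$. Being regular at $o$, it is a constant $\mu_i$. Comparing poles gives $\tilde q_i=q_i$, and then $\tilde r_i=\lambda_ir_i+\mu_iq_i$. The normalization (\ref{functions}) forces $\mu_i=0$ and $\lambda_i=1$.
\end{proof}

\begin{proposition}\label{normal}
Let $X$ be any smooth cubic fourfold containing $R$.
\begin{enumerate}
\item[(i)] We have $[R]^2=25$ and $[X]\in\cC_{26}$.
\item[(ii)] The Hilbert scheme of $X$ has dimension at most $2$ at the point $[R]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $N$ be the normal bundle of the immersion $\nu:R'\to X$, and put $K:=K_{R'}$.

(i) From $c(T_X)=1+3h+6h^2+\cdots$ we obtain $c_1(N)=3h+K=h+5\ell$ and
$$c_2(N)=6h^2+3h\cdot K+K^2-c_2(R')=42-27+8-4=19.$$
In the double point formula \cite[Theorem 9.3]{Ful} each node contributes $2$, so $[R]^2=c_2(N)+6=25$. The lattice $\langle h^2,[R]\rangle$ has discriminant $3\cdot25-7^2=26$, and it is saturated because $26$ is square-free.

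(ii) The tangent space $\mathrm{Hom}(\I_{R/X},\OO_R)$ embeds in $H^0(N)$: restrict to the smooth locus of the reduced surface $R$, then extend across the six remaining points of the smooth surface $R'$. So it suffices to prove that $h^0(N)\leq2$.

Let $M$ be the conormal bundle of $R'\to\PP^5$. We tensor the sequence $0\to\OO_{R'}(-3h)\to M\to N^{\vee}\to0$ with $\det N$. Since $N$ has rank $2$, the result is
$$0\longrightarrow\OO_{R'}(K)\longrightarrow M(h+5\ell)\longrightarrow N\longrightarrow0.$$
As $R'$ is rational, we get $H^0(N)=H^0(M(h+5\ell))$. The fibre of $M(h)$ at a point is the space of linear forms vanishing on the embedded tangent plane. A section of $M(h+5\ell)$ is therefore an expression
$$\Lambda_t=\sum_i\bigl(A_i(t)u_i+B_i(t)v_i\bigr),$$
with $A_i,B_i$ binary quintics, such that $\Lambda_t$ vanishes on all tangent planes along $\ell_t$. In the affine coordinate $s$ given by $t=(1,s,-1-s)$, the general line $\ell_t$ is spanned by
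$$w_1=(1,1,1,f_1,f_2,f_3),\qquad w_2=(s,-1,0,sf_1,-f_2,0).$$
So $\Lambda_t$ kills $w_1,w_2$ and their derivatives $w_1',w_2'$ with respect to $s$.

The equation $\Lambda_t(w_1')=0$ reads $\sum B_if_i'=0$. Here $f_i'=J_i/q_i^2$, where the binary quadric $J_i$ defines the ramification divisor of $f_i$. At $x_i$ and $y_i$ the function $f_i'$ has a double pole, while $f_j'$ and $f_k'$ are regular. Hence $B_i=m_iq_i^2$ for binary \emph{linear} forms $m_i$, and
$$m_1J_1+m_2J_2+m_3J_3=0.$$
Suppose that $m_3=0$. By (b) the quadrics $J_1$ and $J_2$ are coprime, so $m_1=m_2=0$. Then $\Lambda_t=\sum A_iu_i$, and this form kills $(1,1,1)$, $(s,-1,0)$ and $(1,0,0)$, so it is zero. Thus $\Lambda\mapsto m_3$ embeds $H^0(N)$ in the $2$-dimensional space $H^0(\OO_{\PP^1}(1))$.
\end{proof}

\section{The birational type of $\F_{14,1}$}

The spaces $H^0(\I_{R_f/\PP^5}(3))$ are the kernels of the maps $H^0(\OO_{\PP^5}(3))\to H^0(\OO_{R'}(3h))$. As $f$ varies in $U$, these form a map of vector bundles, which has constant rank by Proposition \ref{cubics}. Its kernel is an $\fS_3$-linearized vector bundle $\E$ of rank $13$ on $U$. The surfaces $R_f$ are cut out by the fibres of $\E$ and have the same Hilbert polynomial, so they form a flat family. By Proposition \ref{cubics} (iii), the variety $\X$ is a dense open subset of the bundle $\PP(\E)$ of lines in $\E$. In particular, $\X$ and $\fX$ are irreducible of dimension $9+12=21$. By Proposition \ref{unique}, the points of $\fX$ are exactly the projective equivalence classes $[X,R]$ of the pairs $(X,R_f)$.

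\begin{proposition}\label{dominant}
The map $\X\to\cC_{26}$, $(f,X)\mapsto[X]$, is dominant.
\end{proposition}

\begin{proof}
The fibre over a point $[X]$ is the image of
$$Z:=\bigl\{(f,g)\in U\times PGL(6):\ g(R_f)\subseteq X\bigr\}$$
under $(f,g)\mapsto(f,g^{-1}X)$. The morphism $(f,g)\mapsto[g(R_f)]$ from $Z$ to the Hilbert scheme of $X$ has finite fibres by Proposition \ref{unique}. Hence $\dim Z\leq2$ by Proposition \ref{normal}. The image of $\X$ therefore has dimension at least $19$, so it is dense in $\cC_{26}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{birational}]
Let $[X,R]\in\fX$ be very general, and let $\Gamma_R\subseteq F(X)$ be the curve of rulings of $R$. By Proposition \ref{dominant}, the point $[S,H]:=\varphi^{-1}([X])$ is very general in $\F_{14}$, so $\mathrm{Pic}(S)=\ZZ H$. Propositions \ref{normal} (i) and \ref{point} give a unique point $p\in S$, independent of $\psi$, with $\Gamma_R=\psi(\Delta_p)$. We set
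$$\theta([X,R]):=[S,H,p]\in\F_{14,1}.$$

This assignment is algebraic. To see this, work over a dense open subset of $\F_{14}$ on which Theorem \ref{hassett} applies and the polarized surfaces have no automorphisms. The polarized isomorphisms between fibres of two smooth projective families form a scheme of finite type. So the conditions that $[X]=\varphi([S,H])$ and that $\Gamma_R=\psi(\Delta_p)$ for some $\psi$ define a constructible subset of $\fX\times\F_{14,1}$. This subset has exactly one point above a very general point of $\fX$. In characteristic zero, it is then the graph of a morphism over a dense open subset of $\fX$.

The triple $(S,H,p)$ determines $X$. By Proposition \ref{point} (ii) it also determines the curve $\Gamma_R$, hence the scroll $R\subseteq X$. So $\theta:\fX\dashrightarrow\F_{14,1}$ is injective on very general points. Both varieties are irreducible of dimension $21$, therefore $\theta$ is birational.
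\end{proof}

\begin{proof}[Proof of Theorem \ref{rational}]
We use the classical \emph{no-name lemma}. Let a finite group $G$ act faithfully on an irreducible quasi-projective variety $B$, and let $E$ be a $G$-linearized vector bundle of rank $n$ on $B$. By Galois descent for the extension $\CC(B)/\CC(B)^G$ (see \cite[Chapter X, Proposition 3]{Se}), the generic fibre of $E$ has a basis of invariant vectors. Thus $E/G$ is birational to $(B/G)\times\CC^n$, and $\PP(E)/G$ is birational to $(B/G)\times\PP^{n-1}$.

Applied to $\E$, this shows that $\fX$ is birational to $(\bA/\fS_3)\times\PP^{12}$. Next, the three sums $a_{ij}+a_{ik}$ define an equivariant map from $\bA$ to the permutation representation $\CC^3$. It makes $\bA$ a linearized vector bundle of rank $6$, whose fibre coordinates $a_{ij}-a_{ik}$ and $b_{ij}-b_{ik}$ are permuted by $\fS_3$ up to sign. Hence $\bA/\fS_3$ is birational to $(\CC^3/\fS_3)\times\CC^6$. Finally, the elementary symmetric functions identify $\CC^3/\fS_3$ with $\CC^3$. This proves Theorem \ref{rational}, and with it Theorem \ref{main}.
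\end{proof}

\begin{remark}
For general $f$ the three cubics $t_iq_i$ are linearly independent, so $\G\cong\OO_{\PP^1}(3)\oplus\OO_{\PP^1}(4)$ and $R_f$ is a scroll of the kind considered in \cite{FV1}. The moduli space $\mathfrak H_{\mathrm{scr}}$ of those scrolls is irreducible of dimension $9$, see \cite[\S3]{FV1}. By Proposition \ref{unique} it is birational to $\bA/\fS_3$. Thus the general such scroll has the normal form (\ref{rulings}), and we also recover the rationality of $\mathfrak H_{\mathrm{scr}}$ proved in \cite[Theorem 1.3]{FV1}. This comparison is not used in the proof of Theorem \ref{main}.
\end{remark}

\begin{thebibliography}{FV2}

\bibitem[BD]{BD} A. Beauville and R. Donagi, \emph{La vari\'et\'e des droites d'une hypersurface cubique de dimension $4$}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{301} (1985), 703--706.

\bibitem[DT]{DT} D. Di Tullio, \emph{Rationality of the universal $K3$ surface of genus $8$}, arXiv:2005.11690.

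\bibitem[FV1]{FV1} G. Farkas and A. Verra, \emph{The universal $K3$ surface of genus $14$ via cubic fourfolds}, J. Math. Pures Appl. \textbf{111} (2018), 1--20; arXiv:1607.08260.

\bibitem[FV2]{FV2} G. Farkas and A. Verra, \emph{The unirationality of the moduli space of $K3$ surfaces of genus $22$}, Math. Ann. \textbf{380} (2021), 953--973.

\bibitem[FL]{FL} L. Fu and R. Laterveer, \emph{Special cubic fourfolds, $K3$ surfaces and the Franchetta property}, arXiv:2112.02437.

\bibitem[Ful]{Ful} W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[H]{H} B. Hassett, \emph{Special cubic fourfolds}, Compositio Math. \textbf{120} (2000), 1--23.

\bibitem[HT]{HT} B. Hassett and Y. Tschinkel, \emph{Rational curves on holomorphic symplectic fourfolds}, Geom. Funct. Anal. \textbf{11} (2001), 1201--1228.

\bibitem[Hu]{Hu} D. Huybrechts, \emph{Lectures on $K3$ surfaces}, Cambridge University Press, 2016.

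\bibitem[L]{L} K.-W. Lai, \emph{New cubic fourfolds with odd-degree unirational parametrizations}, Algebra Number Theory \textbf{11} (2017), 1597--1626.

\bibitem[Mu]{Mu} D. Mumford, \emph{Lectures on curves on an algebraic surface}, Annals of Mathematics Studies 59, Princeton University Press, 1966.

\bibitem[Nu]{Nu} H. Nuer, \emph{Unirationality of moduli spaces of special cubic fourfolds and $K3$ surfaces}, Algebr. Geom. \textbf{4} (2017), 281--289.

\bibitem[Se]{Se} J.-P. Serre, \emph{Local fields}, Graduate Texts in Mathematics 67, Springer, 1979.

\end{thebibliography}

\end{document}
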